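# Manipulating any scoring rule with O(log log k) additional voters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmerler and Hazon showed that if k voters can manipulate a negotiating team that uses the Borda rule, then a manipulation by k+1 voters can be found in polynomial time. For arbitrary scoring rules on m candidates, the best known guarantee is m−2 additional voters, and it applies only to ordinary single-winner elections. We give a deterministic polynomial-time algorithm that needs O(min{log m, log log k}) additional voters for every scoring rule. It handles constructive and destructive manipulation of negotiating teams, as well as single-winner and committee elections. We also show that one additional voter suffices in single-winner elections under every convex scoring rule.

## 1. Problem and results

An election has m candidates, an integer scoring vector s₁ ≥ … ≥ s_m, some sincere ballots, and a fixed tie-breaking order. The scoring vector is part of the input and is written in binary; rational vectors can be scaled. A coalition adds k ≥ 1 ballots, and the candidates are ranked by total score. Polynomial time means polynomial in the input length and k. Logarithms are to base 2.

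The coalition has one of four goals.

* **Winner.** A given candidate p is ranked first.
* **Committee.** Given i and disjoint sets I and F, the top i candidates include all of I and none of F.
* **Constructive** (CC-MaNego in [SH]). The ranking is the preference of a team that negotiates with another party, whose ranking is known. The parties alternately offer a candidate not offered before. An accepted offer ends the game, and the last remaining candidate is accepted automatically. The subgame-perfect result must be p, whichever party starts.
* **Destructive** (DC-MaNego in [SH]). In the same game the result must differ from p, whichever party starts.

An algorithm has **error Δ** if it either correctly reports that k ballots cannot achieve the goal, or outputs at most k+Δ ballots that achieve it.

### Previous results

* For the two negotiation goals, Schmerler and Hazon [SH] give error 1 for Borda and show that error 0 is NP-hard. They solve approval rules and the case k=1 exactly. They give no coalitional guarantee for other rules.
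* For Winner under Borda, error 1 is due to Zuckerman, Procaccia and Rosenschein [ZPR]. Error 0 is NP-hard [BNW, DKNW].
* For Winner under arbitrary scoring rules, Xia, Conitzer and Procaccia [XCP] obtain error **m−2**, and show by an integrality gap that their analysis is tight. To my knowledge this is still the best general bound.
* Keller, Hassidim and Hazon approximate a different objective, the score margin, for all scoring rules [KHH1]. They also obtain randomized error Õ(√k) for bribery, by way of manipulation, for a restricted family that includes Borda and Dowdall [KHH2].
* Guo, Hu and Zhang [GHZ] study manipulation of committees. For general scoring vectors they obtain necessary conditions only.

### New results

**Theorem 1.** For each of the four goals there is a deterministic polynomial-time algorithm that, for every scoring vector, has error

$$O\bigl(1+\min\{\log m,\ \log\log(k+1)\}\bigr).$$

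The implied constant is absolute.

This improves m−2 exponentially, and it also gives a bound independent of m. Trying k=0,1,2,… finds a successful coalition of size OPT + O(1+log log(OPT+2)), where OPT is the minimum size.

**Theorem 2.** The following errors are achievable in polynomial time.

(a) Error R for all four goals, if R is a positive integer and all gaps s_j−s_{j+1} lie in [δ,Rδ] for some δ>0.

(b) Error 1 for Winner, if the scoring vector is convex, meaning that its gaps are nonincreasing.

The case R=1 of (a) is the Borda guarantee of [SH]. Part (b) covers Dowdall, truncated Borda and geometrically decreasing scores. It is optimal for the class of convex rules unless P=NP, since that class contains Borda.

The constant in Theorem 1 is large, so the improvement over m−2 is asymptotic. I do not know whether constant error is possible for all scoring rules.

### Method

We round a configuration linear program, a relaxation used for manipulation in [KHH1]. As in the bin-packing algorithm of Karmarkar and Karp [KK], each phase halves the fractional part of the solution.

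The obstacle is that a candidate receives only one score per ballot, so many small scores cannot replace a large one. This leads to a continuum of constraints. The main new step, in Sections 4.2 and 4.3, replaces them by few constraints. Its total cost is constant over all but O(log log k) of the phases.

## 2. Reduction to a covering problem

A *covering instance* has n item types with rational sizes d₁ ≥ … ≥ d_n ≥ 0, and n bins with rational demands b₁,…,b_n. A *round* distributes one item of each type, one item to each bin. The instance is *k-coverable* if some k rounds give every bin i total size at least b_i. Error Δ is defined as before, with rounds in place of ballots.

**Theorem 3.** Covering has a deterministic polynomial-time algorithm with error O(1+min{log n, log log(k+1)}).

This section derives Theorem 1 from Theorem 3.

### 2.1 Negotiation goals are unions of committee goals

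For i=1,2,…, intersect the top-i sets of the two parties. Let RC be the first nonempty intersection. It has one or two elements, and if it has two, the parties disagree about which is better.

The connection between RC and the game is due to Erlich, Hazon and Kraus [EHK]. We prove the form we need.

**Lemma 4.** As the starting party varies, the set of subgame-perfect results is exactly RC.

*Proof.* Let A be the party that responds when two candidates remain, and let B be the other. For a set O of remaining candidates, list B's first choice, A's first choice, B's second choice, and so on. Stop when some candidate f(O) has been listed twice. We show by induction that the result on O is f(O). This is clear for |O|=1.

Let q=f(O). Let X and Y be the sets listed by the current proposer and responder respectively, so X∩Y={q}. Offering o yields whichever of o and f(O∖{o}) the responder prefers. If o∉Y then f(O∖{o})∈Y. So every offer yields an element of Y, and q is the proposer's favourite in Y.

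The proposer can also obtain q. If some o lies outside X∪Y, she offers it. Otherwise |X|+|Y|=|O|+1, so by parity she made the last entry of the list, and she offers any o∈X∖{q}. In both cases o∉Y and f(O∖{o})=q.

On the full candidate set, f is A's favourite element of RC. Changing the starting party exchanges A and B. ∎

Let Z_i be the other party's top-i set. The intersections grow with i, so Lemma 4 gives the following equivalences.

* Constructive holds if and only if, for some i with p∈Z_i, Committee holds with I={p} and F=Z_i∖{p}.
* Destructive holds if and only if, for some i and some q∈Z_i∖{p}, Committee holds with I={q} and F=Z_i∩{p}.

Winner is Committee with i=1. We can try each of these at most m² committee goals, so it suffices to treat Committee.

### 2.2 A committee goal is a pair of covering instances

The choice of H below follows [SH]. The split at a common cutoff also appears in [GHZ].

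Multiply all scores by m, and add distinct offsets from {0,…,m−1} to the sincere totals to encode tie-breaking. Call the resulting totals σ_c. Final totals are now always distinct integers. Assume 1≤i<m and |I|≤i≤m−|F|, since the other cases are trivial.

Let H consist of I and the i−|I| candidates outside I∪F with the largest σ-values. Suppose a successful manipulation has top set T≠H. Take h∈H∖T and c∈T∖H. Both lie outside I∪F, and σ_h>σ_c.

Exchange h and c on all coalition ballots. The new total of h exceeds the old total of c, and the new total of c is below the old total of h. So the top set becomes (T∖{c})∪{h}. Repeating this, we may assume T=H. We may then assume that H occupies the first i positions of every coalition ballot, because exchanges that achieve this only help.

For an integer τ, define two covering instances.

* The *upper* instance has bins h∈H, sizes s_j−s_i for j≤i, and demands τ−σ_h−ks_i.
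* The *lower* instance has bins c∉H, sizes s_i−s_j for j>i, and demands σ_c+ks_i−τ+1.

If k ballots succeed, both instances are k-coverable when τ is the least final total in H.

Conversely, suppose both are covered in K rounds; a shorter cover can be padded with arbitrary rounds. Pairing the rounds gives K ballots. Every member of H then has total at least τ+(K−k)s_i, and every other candidate has less. So these ballots succeed.

Binary-search for τ in [min σ+ks_m, max σ+ks₁], running the covering algorithm on both instances. Rejection of the upper instance rules out all values ≥τ. Rejection of the lower instance rules out all values ≤τ. If neither is rejected, we have the ballots. If every value is ruled out, k ballots cannot succeed.

Thus any error bound for these covering instances holds for all four goals.

## 3. The covering algorithm

Assume n≥2, since n=1 is trivial. Put Q=(kn)² and write |x|=Σ_j x_j.

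A *configuration* is a vector x∈ℤⁿ with x≥0 and |x|≤k. A *state* gives each bin i a current demand β_i and a list of Q configurations, each satisfying d·x≥β_i. Each list entry has weight 1/Q. A bin is *settled* if its entries are all equal. The *loads* of a state are

$$L_j=\frac1Q\sum_{\text{entries }x}(x_1+\dots+x_j),\qquad j=1,\dots,n.$$

For a real vector z≥0, its *prefix rounding* is the integer vector ẑ≥0 whose prefix sums are the ceilings of those of z (compare [ST]). It has three properties:

* Each prefix sum grows by less than 1, and integral prefix sums do not change.
* If |z|≤k, then |ẑ|≤k.
* For every nonincreasing vector a≥0, summation by parts gives a·ẑ ≥ a·z.

**Lemma 5 (initial state).** In polynomial time we can either certify that the instance is not k-coverable, or find a state with β=b and L_j≤(k+1)j for all j.

*Proof.* We use the perceptron argument [N]. Start with y=0∈ℤⁿ and repeat the following step Q times.

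For each bin i, choose a configuration xⁱ that minimizes y·xⁱ subject to |xⁱ|=k and d·xⁱ≥b_i. Put u=Σ_i xⁱ−k**1**. Reject if some xⁱ does not exist or if y·u>0. This is correct, because a cover by k rounds supplies admissible vectors with sum k**1**. Otherwise append each xⁱ to the list of bin i, and replace y by y+u.

We have ‖u‖²=‖Σ_i xⁱ‖²−k²n≤Q and y·u≤0. So ‖y‖² grows by at most Q per step, and ‖y‖≤Q throughout. At the end, type j has total weight k+y_j/Q≤k+1.

Each minimization is a polynomial-size dynamic program. For each item count up to k and each integer price in [−kQ,kQ], it records the largest attainable size. ∎

For r≥1 put Λ=Λ(r)=⌈log(4k³r)⌉, so Λ≥2. Call r *cheap* if r≥Λ⁶.

**Lemma 6 (one phase).** Let 1≤r<n. Suppose a state has at most 14r unsettled bins, and L_j≤2kj for all j. In polynomial time we can modify the unsettled bins so that:

1. at most 7r of them remain unsettled;
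2. the current demand of each decreases by d_{r+1}/(2r);
3. each L_j increases by at most 14r·**1**[j>r] + 14kr/Q + κ_j, where κ_j=126/√r if r is cheap and κ_j=138j otherwise.

Section 4 proves this lemma.

*Proof of Theorem 3.* We may assume that k is at least a large absolute constant k₀. Indeed, replacing a smaller k by k₀ preserves coverability and adds only a constant to the error.

Apply Lemma 5. Let r₀ be the least power of two with 14r₀≥n and r₀≥1; then r₀<n. Apply Lemma 6 for r=r₀, r₀/2, …, 1.

Let E be the number of these values that are not cheap. Clearly E≤1+log n. A value that is not cheap satisfies r<(3+3 log k+log r)⁶, which forces r=O(log⁶k). Hence also E=O(log log k).

Over all phases,

$$\sum_{r<j}14r\le 28j,\qquad \sum_r \frac{14kr}{Q}\le 28,\qquad \sum_r\frac{126}{\sqrt r}\le 431 .$$

So L_j≤(k+500+138E)j throughout. For k₀ large enough this is at most 2kj, which verifies the load hypothesis of each phase by induction.

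At most 7 bins remain unsettled at the end. Give each of them the prefix rounding of the average of its list. This meets its current demand, and adds at most 7 to each load in total. Every bin now has a single configuration.

Next we restore the original demands. A bin whose last phase was r lost at most

$$\sum_{r'=r,2r,4r,\dots,r_0}\frac{d_{r'+1}}{2r'}\le d_{r+1}.$$

Give it one more item of type r+1. All bins that receive a type ≤j in this way took part in the first phase with r<j. So there are at most 14j of them.

Put K=k+521+138E. All demands are met, each bin holds at most k+1 items, and for every j at most Kj items have type ≤j. Pad every bin to exactly K items using type n, and sort all Kn items by type. The p-th item has type at least ⌈p/K⌉. Replace it by an item of type ⌈p/K⌉, which is at least as large.

Now every bin holds K items and every type occurs K times. By Kőnig's theorem, this regular bipartite multigraph splits into K perfect matchings, which can be found in polynomial time (as in [DKNW]). These are the K rounds. ∎

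## 4. Proof of Lemma 6

In this section, "bin" means a bin that is unsettled at the start of the phase. Types 1,…,r are *large* and the others are *small*. We write u₊=max(u,0). Assume d_{r+1}>0; the other case is treated at the end.

### 4.1 Sketches and profiles

Put

$$W=2kr,\qquad \gamma=d_{r+1}/W,\qquad a_j=\lceil d_j/\gamma\rceil,\qquad B_i=\lceil\beta_i/\gamma\rceil .$$

Large types have a_j≥W, and small types have 0≤a_j≤W. Each current configuration of bin i satisfies a·x≥B_i. Conversely, every configuration with a·x≥B_i satisfies

$$d\cdot x\ge\beta_i-k\gamma=\beta_i-d_{r+1}/(2r).$$

So item 2 of the lemma allows us to work with the integers a_j and B_i.

For a bin i and a nonnegative integer vector x on the large types, define

$$c_x=k-|x|,\qquad v_x=B_i-a\cdot x,\qquad e_x(t)=v_x-tc_x .$$

Here c_x counts the free slots and v_x is the unmet demand. Call x a *sketch* if c_x≥0 and v_x≤Wc_x.

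If c_x≥1, adding a large item of type j gives another sketch and lowers e_x(t) by a_j−t. If c_x=0, then e_x(t)≤0 for all t.

Delete the small items from every list entry. This leaves Q sketches per bin. Let w_j be the total weight of the deleted items of type j. Define

$$P(t)=\frac1Q\sum_x e_x(t)_+,\qquad S(t)=\sum_{j>r}w_j(a_j-t)_+ .$$

We call P the *profile* of the sketches, and define the profile of a subfamily in the same way. The items deleted from an entry x number at most c_x and have total size at least v_x. Hence

$$P\le S\quad\text{on }[0,W]. \tag{1}$$

This inequality is all that is needed to put the small items back fractionally. The next lemma is a form of the Hardy–Littlewood–Pólya majorization criterion.

**Lemma 7.** Suppose sketches x have weights λ_x>0, and Σ_x λ_x e_x(t)₊≤S(t) on [0,W]. Then there are real vectors z_x≥0 on the small types with

$$|z_x|\le c_x,\qquad a\cdot z_x\ge v_x,\qquad \sum_x\lambda_xz_x\le w .$$

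*Proof.* Suppose not. Farkas' lemma gives α_x,η_x,y_j≥0 such that y_j≥α_x a_j−η_x for all x and all small j, and

$$\sum_x\lambda_x(\alpha_xv_x-\eta_xc_x)>y\cdot w .$$

Let φ(u)=max(0, max_x(α_x u−η_x)). This function is convex and piecewise linear, and it vanishes for u≤0. So φ(u)=Σ_h μ_h(u−t_h)₊ for some μ_h,t_h≥0.

For every x,

$$\alpha_xv_x-\eta_xc_x\le\sum_h\mu_he_x(t_h)_+ .$$

Indeed, if c_x>0 the right side equals c_xφ(v_x/c_x), and if c_x=0 the left side is at most 0.

The hypothesis also holds for t>W, where both of its sides vanish. Summing with weights λ_x therefore gives

$$\sum_x\lambda_x(\alpha_xv_x-\eta_xc_x)\le\sum_h\mu_hS(t_h)=\sum_{j>r}w_j\varphi(a_j)\le y\cdot w,$$

a contradiction. ∎

### 4.2 Levelling

For each large type j, define from the current sketches

$$\theta_j=\max\Bigl(\{0\}\cup\Bigl\{\frac{v_x-a_j}{c_x-1}:c_x\ge2\Bigr\}\Bigr),\qquad G_j=a_j-\theta_j .$$

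Then 0≤θ_j≤W and G_j≥0. Every sketch satisfies e_x(θ_j)≤G_j. For c_x≥2 this follows from the definition of θ_j, and for c_x≤1 it follows from v_x≤Wc_x.

**Lemma 8.** In polynomial time we can move large items between sketches and discard some of them, without increasing P anywhere on [0,W], so that afterwards

$$|e_x(\theta_j)|\le G_j\quad\text{whenever }x_j>0. \tag{2}$$

*Proof.* While some x and j violate (2), perform the following step and recompute the thresholds.

Write θ=θ_j. The violation means e_x(θ)<−G_j. Remove one type-j item from x. The result x′ has e_{x′}(θ)<0, so it is a sketch and contributes nothing to P on [θ,W].

If θ=0, discard the item. The profile does not increase.

If θ>0, give the item to a sketch y that attained the maximum defining θ. Since e_y(θ)=G_j≥0, we have y≠x. The result y′ has e_{y′}(θ)=0. For t≥θ, neither new sketch contributes to P. For t≤θ, the term e_y(t)₊ falls by exactly a_j−t, while e_x(t)₊ rises by at most a_j−t. So again P does not increase.

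It remains to bound the number of steps. There are at most nkQ discards. In a transfer, θ is a positive fraction with denominator less than k. Hence θ≥1/k and e_{x′}(θ)≤−1/k.

On [θ−k⁻²,θ] we therefore have e_{x′}≤0, and there P(t) falls by at least (θ−t)/Q. So each transfer lowers ∫₀^W P by at least 1/(2k⁴Q). This integral is initially at most nkW², so there are polynomially many transfers. ∎

Apply Lemma 8, and fix the resulting values θ_j and G_j from now on. Call a bin *idle* if all its sketches are the zero vector. We claim that

$$|e_x(\theta_1)|\le G_1\quad\text{for every sketch of a non-idle bin}. \tag{3}$$

Only the lower bound needs proof. Since a₁≥a_j, we have θ₁≤θ_j and G₁≥G_j. If x_j>0, then (2) gives e_x(θ₁)≥e_x(θ_j)≥−G₁. For a zero sketch, e(θ₁) is at least as large as for a nonzero sketch of the same bin. This proves (3).

### 4.3 Flattening

To *flatten* a family of sketches is to add large items to them and to give a continuous piecewise linear function U such that

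$$\text{new profile of the family}\ \le\ U\ \le\ \text{old profile of the family}\qquad\text{on }[0,W].$$

The *cost* is the total weight of the added items, that is, their number divided by Q. We want small cost and few breakpoints of U. In the next two proofs, c_x and v_x denote the values before any items are added.

**Lemma 9.** Suppose a family has total weight μ, and its members satisfy c_x>0 and |e_x(θ_j)|≤G_j. It can be flattened with items of type j, at cost at most 3μ, with at most one breakpoint.

*Proof.* Assume the family is nonempty. Put c̄=Σc_x/Q, v̄=Σv_x/Q and t₀=min(θ_j, v̄/c̄). Add type-j items to each sketch until e(t₀)≤0. This happens at the latest when it has no free slots.

Take U(t)=c̄(t₀−t)₊. The new profile is at most U. Also U(t)≤(v̄−tc̄)₊, which is at most the old profile.

If G_j=0, then t₀=θ_j and nothing is added. Otherwise each item lowers e(t₀) by at least G_j, so x receives at most 2+c_x(θ_j−t₀)/G_j items. Since c̄(θ_j−t₀)=(θ_jc̄−v̄)₊≤μG_j, the cost is at most 3μ. ∎

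**Lemma 10.** Let C>0 and 1/Q≤ε≤1. Suppose a family has total weight μ, and its members satisfy C≤c_x≤2C and |e_x(θ₁)|≤G₁. It can be flattened with items of type 1 at cost at most 126ε. The number of breakpoints is at most μ/14+2 if ε=1, and at most μ/14+4+Λ/ε otherwise.

*Proof.* Call ρ_x=v_x/c_x the *density* of x, so that e_x(t)=c_x(ρ_x−t). All densities lie between ρ⁻:=θ₁−G₁/C and W. Distinct densities differ by at least k⁻².

*Donors.* Call the ⌈28εQ⌉ sketches of highest density *donors*. If there are fewer sketches than this, all are donors. Add type-1 items to each donor until e(ρ⁻)≤0.

Initially e_x(ρ⁻)≤3G₁, and each item lowers it by at least G₁. So three items per donor suffice, and the cost is at most 3(28ε+1/Q)≤126ε. The new profile of the donors is at most

$$D(t)=\frac1Q\sum_{\text{donors}}c_x(\rho^--t)_+ ,$$

and D is at most their old profile. If all sketches are donors, take U=D.

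*Checkpoints.* Otherwise let N be the profile of the non-donors, and let ρ⁺ be their largest density. Choose these checkpoints:

* ρ⁻ and ρ⁺;
* the density of every (14Q)-th non-donor in sorted order;
* if ε<1, the geometric points ρ⁺−k⁻²(1+ε)^h for h=0,…,⌈Λ/ε⌉.

Their number is within the stated bound. Since 1+ε≥2^ε, the last geometric point is at most ρ⁺−W≤0.

Let N̂ interpolate N linearly between consecutive checkpoints, and let it equal N outside their range. By convexity, N̂≥N. The function N is linear to the left of ρ⁻ and zero to the right of ρ⁺. So U=N̂+D has breakpoints only at checkpoints, and it bounds the new profile from above.

*Comparison with the old profile.* Fix t∈[0,W]. If N̂(t)=N(t), then U(t) is at most the old profile.

Otherwise t lies strictly between consecutive checkpoints t₁<t₂, and some non-donor has density in (t₁,t₂). Then t₁≥ρ⁻, so D(t)=0. We claim that

$$t_2-t\le\varepsilon(\rho^+-t). \tag{4}$$

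For ε=1 this holds because t₂≤ρ⁺. Suppose ε<1. A density in (t₁,t₂) is at most ρ⁺−k⁻², which is a checkpoint, so t₂≤ρ⁺−k⁻². Since also t≥0, the interval (t₁,t₂) lies between two consecutive geometric points. Thus ρ⁺−t≤(1+ε)(ρ⁺−t₂), which gives (4).

Only non-donors with density in (t₁,t₂) contribute to N̂(t)−N(t). Their total weight is at most 14. For each of them, the interpolant of (e_x)₊ at t equals

$$c_x(\rho_x-t_1)\frac{t_2-t}{t_2-t_1}\le 2C(t_2-t).$$

By (4), N̂(t)−N(t)≤28εC(ρ⁺−t).

The donors have total weight at least 28ε. Each had at least C free slots and density at least ρ⁺. So their old profile at t is at least 28εC(ρ⁺−t). Hence U(t)=N̂(t) is at most the old profile of the whole family. ∎

We now flatten the sketches of the non-idle bins. Those with c_x=0 have zero profile and need no treatment.

**If r is cheap.** Split the sketches into at most Λ families according to C≤c_x<2C, for C=1,2,4,…. By (3), Lemma 10 applies to each family with ε=Λ²/r. The total cost is at most 126Λ³/r≤126/√r. The total weight is at most 14r, so the total number of breakpoints is at most

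$$r+4\Lambda+\Lambda^2/\varepsilon\le 4r.$$

**If r is not cheap.** Apply Lemma 10 with C=k/2 and ε=1 to the sketches with c_x≥k/2. This costs at most 126 and gives at most r+2 breakpoints.

Each remaining sketch holds more than k/2 large items. Put it in class j, where j is the largest index with x_j>0. By (2), Lemma 9 applies to each class. This gives at most r further breakpoints.

A sketch of class at most j holds more than k/2 items of types ≤j. Levelling did not increase the use of any type, so these sketches have total weight at most 2L_j/k≤4j. The items of types ≤j added by Lemma 9 therefore have weight at most 12j.

In both cases, the added items of types ≤j have total weight at most κ_j. Let U be the sum of the functions obtained. It has at most 4r breakpoints, and it bounds the new profile of the non-idle bins. By (1) and Lemma 8,

$$U+(\text{profile of the idle bins})\le S\quad\text{on }[0,W]. \tag{5}$$

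### 4.4 Reweighting

Let T consist of 0, W and the breakpoints of U between them. Consider weights λ_x≥0 on the flattened sketches of the non-idle bins, subject to these constraints:

* The weights in each bin sum to 1.
* For each large type j, Σ_x λ_x x_j ≤ Σ_x x_j/Q.
* For each t∈T, Σ_x λ_x e_x(t)₊ ≤ U(t).

The uniform weights 1/Q are feasible. Compute a vertex of this polytope.

Apart from nonnegativity and one equation per bin, there are at most r+4r+2≤7r constraints. So the number of positive weights exceeds the number of non-idle bins by at most 7r. Hence at most 7r bins have more than one positive weight, and together those bins have at most 14r positive weights.

The function Σ_x λ_x e_x(t)₊ is convex, and U is linear between consecutive points of T. So the third constraint holds on all of [0,W].

Give each idle bin its zero sketch with weight 1. By (5), Lemma 7 applies to the sketches of positive weight. Compute the vectors z_x by linear programming.

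Replace each vector (x,z_x) by its prefix rounding. The result is a configuration of a-size at least B_i. Prefix sums with j≤r do not change. The others grow by less than 1, on a total weight of at most 14r. So far, then, L_j has increased by at most κ_j+14r·**1**[j>r].

Finally, in each bin with several positive weights, round them up or down to multiples of 1/Q that sum to 1. This adds at most 14kr/Q to each load, and every bin again has a list of Q entries. Every bin with a single positive weight is settled. All three conclusions of Lemma 6 follow.

If d_{r+1}=0, delete the small items, which have size zero. Then reweight using only the first two kinds of constraints, and round the weights as above.

A state consists of nQ integer vectors with entries at most k, together with the current demands. So bit lengths remain polynomial across the phases. This completes the proof of Lemma 6, and hence of Theorems 3 and 1. ∎

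## 5. Proof of Theorem 2

**Lemma 11.** Suppose a positive integer R satisfies d_j−d_{j+t}≤R·d_{n−t} whenever 1≤j<j+t≤n. Then covering has a polynomial-time algorithm with error R.

*Proof.* List k items of each type in order of type, so that sizes are nonincreasing. We serve the bins one at a time, giving k items to each, and maintain this invariant:

> Any h unserved bins have total demand at most the total size of the first hk remaining items.

The invariant holds initially if the instance is k-coverable. We check it by sorting the demands, and reject if it fails.

Suppose the next bin has demand b. If the last k remaining items cover b, give it those items. This preserves the invariant.

Otherwise give it the first window of k consecutive remaining items whose sum is at most b. To check the invariant, take h other bins. If at least hk items precede the window, their inequality is unchanged. If not, the new first hk items together with the window are the old first (h+1)k items. These covered the h demands plus b, and the window has size at most b. So the invariant is preserved.

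Suppose the t-th bin served falls short of its demand. By the invariant, t<n and its window is not the first one. The preceding window has sum greater than b. So the shortfall is less than the size of the item just before the window minus the size of the window's last item.

These two items are k positions apart in the current list, and hence at most tk apart in the original list. Their types differ by at most t. The shortfall is therefore at most max_j(d_j−d_{j+t})≤R·d_{n−t}.

Split the assignment into k rounds by Kőnig's theorem. Add R rounds that give type n−t to the t-th bin for t<n, and type n to the last bin. All demands are now met. ∎

Apply Lemma 11 to the two instances of Section 2.2. In both, d_j−d_{j+t} is a sum of t gaps of the scoring vector.

For (a), this sum is at most Rδt, while d_{n−t}≥δt.

For (b) we have i=1, and the upper instance is trivial. In the lower instance, d_{n−t}=s₁−s_{t+2} is the sum of the t+1 largest gaps. So R=1 works. ∎
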